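\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}{Assertion}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Nbd}{\mathrm{Nbd}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\shc}{\mathrm{sc}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title[Shadow complexity and 1-handles]
{Shadow complexity, 1-handles and polyhedral collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naoe proved that the $4$-ball is the only acyclic $4$-manifold of shadow complexity zero.
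We extend this theorem to arbitrary complexity and arbitrary homology:
a $4$-manifold $M$ of shadow complexity $n$ is a $2$-handlebody with at most
$n+\dim H_1(M;\F_2)+\dim H_1(M;\F_3)$ one-handles.
The bound is attained for all values of its three terms, and for acyclic manifolds it is optimal up to an additive constant.
We then determine the simply connected $4$-manifolds with boundary that have shadow complexity zero.
Those with second Betti number at most one are listed without repetition and include no exotic pair, while an exotic pair occurs with second Betti number two.
\end{abstract}

\maketitle

\section*{Introduction}

Turaev's theory of \emph{shadows} \cite{Tu} describes a $4$-manifold $M$ by a simple polyhedron onto which it collapses.
The least number of true vertices of such a polyhedron is the \emph{shadow complexity} $\shc(M)$, a notion due to Costantino \cite{Co}.
Closed $4$-manifolds of low complexity were characterized by Martelli \cite{Ma} and by Koda, Martelli and Naoe \cite{KMN}.
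For manifolds with boundary, Naoe \cite{N1}, building on work of Ikeda \cite{Ik}, showed that an acyclic simple polyhedron whose singular set consists of circles is collapsible.
He deduced that $D^4$ is the only acyclic $4$-manifold with $\shc(M)=0$.
This conclusion fails for $\shc(M)=1$ \cite{N2}.
Koda and Naoe \cite{KN} recovered it for $\shc(M)\le2$ under the hypothesis $\partial M\cong S^3$, by cancelling $1$-handles against regions with the help of a table of polyhedra.
In arbitrary complexity, Naoe and Ogawa \cite{NO} bounded the trisection genus of a closed manifold by a weighted complexity, which also counts the topology of the regions.

In this paper we extend Naoe's theorems to all simple polyhedra and to all $4$-manifolds having a shadow.
The number of true vertices bounds neither the number of singular circles nor the number of regions.
We show that what these contribute is controlled by homology at the primes $2$ and $3$.
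Write $d_p(X)=\dim H_1(X;\F_p)$.

\begin{maintheorem}\label{thm:collapse}
Let $X$ be a connected simple polyhedron with $n$ true vertices.
After finitely many suitable open disks are removed from its regions, $X$ collapses onto a connected graph whose first Betti number is at most $n+d_2(X)+d_3(X)$.
\end{maintheorem}

If $X$ is acyclic and $n=0$, then the graph is a tree and the Euler characteristic shows that no disk is removed.
This is the collapsibility theorem of \cite{N1}.
In dimension four we obtain the following.

\begin{maintheorem}\label{thm:handles}
Every $4$-manifold $M$ having a shadow is built from one $0$-handle, $h$ $1$-handles and $h+\chi(M)-1$ $2$-handles, where
\[
h\le \shc(M)+d_2(M)+d_3(M).
\]
In particular, an acyclic $4$-manifold of shadow complexity $n$ is built from one $0$-handle, at most $n$ $1$-handles, and equally many $2$-handles.
\end{maintheorem}

The inequality is best possible, and the coefficient of $\shc(M)$ cannot be lowered even for acyclic manifolds.

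\begin{maintheorem}\label{thm:sharp}
\begin{enumerate}
\item For all integers $n,k,l\ge0$ there is a $4$-manifold $M$ with $\shc(M)=n$, $d_2(M)=k$ and $d_3(M)=l$, every handle decomposition of which has at least $n+k+l$ $1$-handles.
\item For every $n\ge10$ there is an acyclic $4$-manifold $M$ with $\shc(M)\le n$, every handle decomposition of which has at least $n-7$ $1$-handles.
\end{enumerate}
\end{maintheorem}

We do not know whether the constant $7$ can be replaced by $0$; see Remark \ref{rmk:gap}.

We next return to complexity zero and allow arbitrary second homology.
Let $\cL$ be the smallest family of links in $S^3$ that contains the unknot and is closed under the following operations:
\begin{itemize}
\item replacing a component by its $(2,q)$-cable, for any $q\in\Z$;
\item taking a connected sum of two links along one component of each;
\item passing to a possibly empty sublink.
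\end{itemize}
Let $\cK$ be the family of knots in $\cL$.
It is generated from the unknot by connected sums and $(2,q)$-cables with $q$ odd.

\begin{maintheorem}\label{thm:links}
Let $M$ be a $4$-manifold with $d_2(M)=d_3(M)=0$, for example a simply connected one.
Then $M$ has shadow complexity zero if and only if it is obtained from $D^4$ by attaching $2$-handles, with arbitrary framings, along a link in $\cL$.
\end{maintheorem}

For $b_2(M)=0$ this gives only $D^4$.
Our last theorem completes the classification for $b_2(M)=1$.
Let $M(K,n)$ denote $D^4$ with a $2$-handle attached along the knot $K$ with framing $n$.

\begin{maintheorem}\label{thm:traces}
\begin{enumerate}
\item The simply connected $4$-manifolds with shadow complexity zero and $b_2=1$ are the manifolds $M(K,n)$ with $K\in\cK$ and $n\in\Z$.
If $M(K,n)$ and $M(K',n')$ are two of them and are orientation-preservingly homeomorphic, then $K=K'$ and $n=n'$.
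\item There are two simply connected $4$-manifolds with shadow complexity zero and $b_2=2$ that are homeomorphic but not diffeomorphic.
\end{enumerate}
\end{maintheorem}

The first exotic pair of complexity zero was exhibited by Naoe \cite{N3}.
Theorem \ref{thm:traces} shows that the least second Betti number of a simply connected one is exactly two.

Section 1 fixes terminology.
Theorem \ref{thm:collapse} is proved in Section 2, Theorems \ref{thm:handles} and \ref{thm:sharp} in Section 3, and Theorems \ref{thm:links} and \ref{thm:traces} in Sections 4 and 5.
Section 6 gives applications to closed $4$-manifolds.

Manifolds are compact, connected, oriented and smooth, and $4$-manifolds have nonempty boundary except in Section 6.
We use the equivalence of the smooth and PL categories in dimension four without comment.

\section{Simple polyhedra and shadows}

Let $Y$ be the cone on three points.
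A compact polyhedron $X$ is \emph{simple} if the link of each point is a circle, a theta graph, the complete graph $K_4$, an interval, or $Y$.
Points with link $K_4$ are \emph{true vertices}, and points of the last two kinds form the boundary $\partial X$.
Points whose link is a theta graph, $K_4$ or $Y$ form the \emph{singular set} $\Sing(X)$.
Removing the true vertices from $\Sing(X)$ leaves arcs and circles, the \emph{triple lines}.
Near an interior point of a triple line, $X$ consists of three half-disks, which we call \emph{sheets}.
A \emph{region} is a component of $X\setminus\Sing(X)$, and it is \emph{internal} if it misses $\partial X$.

A circle component of $\Sing(X)$ has a $Y$-bundle over $S^1$ as its neighborhood.
There are three such bundles, $Y_{111}$, $Y_{12}$ and $Y_3$.
The subscripts record how often the boundary circles wind around the core.

\begin{definition}
A simple polyhedron $X$ in a $4$-manifold $M$ is a \emph{shadow} of $M$ if $X\cap\partial M=\partial X$, if $X$ lies locally in a $3$-dimensional submanifold, and if $M$ collapses onto $X$.
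We then call $M$ a \emph{thickening} of $X$.
\end{definition}

We use two consequences of Turaev's reconstruction \cite{Tu}; see also \cite{CT,Ma}.
Every simple polyhedron has a thickening.
Moreover, cutting $X$ along two-sided circles $\gamma$ in its regions cuts $M$, along solid tori $\gamma\times D^2$, into thickenings of the pieces.
A planar surface $F$ with boundary thickens to $F\times D^2$.
A $Y$-bundle $Q$ over $S^1$ thickens to $S^1\times D^3$, and $\partial Q$ is a closed $3$-braid in $S^1\times S^2$.

\begin{lemma}\label{lem:handles}
Let $X$ be a shadow of $M$, and let $X^\circ$ be obtained by removing the interiors of $k$ disjoint closed disks lying in the interiors of regions.
If $X^\circ$ collapses onto a connected graph with first Betti number $h$, then $M$ is built from one $0$-handle, $h$ $1$-handles and $k=h+\chi(M)-1$ $2$-handles.
\end{lemma}

\begin{proof}
The thickenings of the disks are $2$-handles attached to the thickening $M^\circ$ of $X^\circ$.
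Since $M^\circ$ collapses onto the graph, it becomes a regular neighborhood of the graph once a collar is added \cite[Chapter 3]{RS}.
Hence it consists of a $0$-handle and $h$ $1$-handles.
\end{proof}

\section{Proof of Theorem \ref{thm:collapse}}

As in \cite{KN}, we cancel a region against a triple line along which it runs exactly once.
Homology mod $2$ will supply many such pairs.
Homology mod $3$ will bound the number of components of the singular set that we have to give up.

Put $S=\Sing(X)$.
If $S=\emptyset$, then $X$ is a surface.
After one disk is removed in the closed case, it collapses onto a graph with first Betti number $d_2(X)$.
So we assume $S\neq\emptyset$.

\subsection{A cell structure}
Each region comes from a compact connected surface, a nonempty part of whose boundary is glued to $S$.
Collapse each non-internal region, starting from $\partial X$, onto a graph attached to $S$.
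In each internal region choose disjoint arcs that cut it into a single disk.
Let $G$ be the union of $S$ with these graphs and arcs.
Then $X$ collapses onto a complex consisting of the connected graph $G$ and one $2$-cell for each internal region $R$.

The boundary of this cell runs twice along each arc chosen in $R$.
Its mod $2$ boundary $\partial R$ therefore lies in $H_1(S;\F_2)\subset H_1(G;\F_2)$.
If $r$ is the dimension of the span of the cycles $\partial R$, then
\begin{equation}\label{eq:G}
b_1(G)=d_2(X)+r.
\end{equation}

\subsection{The prime $2$}
Let $S_c$ run over the components of $S$, and let $n_c$ be the number of true vertices in $S_c$.
If $S_c$ has $u$ endpoints, then $b_1(S_c)=n_c+1-u/2$.
Write $\partial_cR$ for the component of $\partial R$ in $H_1(S_c;\F_2)$.

Choose bases of the spaces $H_1(S_c;\F_2)$, and choose a nonzero $r\times r$ minor of the matrix whose rows are the $\partial R$.
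Group its columns according to $c$ and take the Laplace expansion along these groups.
A nonzero term gives pairwise disjoint sets $A_c$ of internal regions such that $\sum_c|A_c|=r$ and such that, for each $c$, the cycles $\partial_cR$ with $R\in A_c$ are linearly independent.

Thus $|A_c|\le n_c+1$.
Call $c$ \emph{full} if equality holds.
Since $\sum_cn_c=n$, at least $r-n$ components are full.

\begin{assertion}\label{ass:full}
If $c$ is full, then one of the following holds.
\begin{enumerate}
\item There are a triple line $\ell_c\subset S_c$ and a region $R_c\in A_c$ that contains exactly one of the three sheets at a point of $\ell_c$.
\item $S_c$ is a circle, and only one region is adjacent to it.
\end{enumerate}
\end{assertion}

\begin{proof}
The graph $S_c$ has no endpoints, so the sum of all its triple lines is a mod $2$ cycle.
The cycles $\partial_cR$ with $R\in A_c$ form a basis of $H_1(S_c;\F_2)$.
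Hence every triple line occurs in one of them, which means that some $R\in A_c$ contains one or three of its sheets.

Suppose that (1) fails.
Then the three sheets along each triple line belong to a single region.
At a true vertex any two germs of triple lines lie on a common sheet, so this region is the same for all triple lines of $S_c$.
Every member of $A_c$ is adjacent to $S_c$.
Hence $n_c+1=|A_c|=1$, and (2) holds.
\end{proof}

\subsection{The prime $3$}
Let $N=\Nbd(S;X)$, let $N'$ be the closure of $X\setminus N$, and let $\Gamma$ be the bipartite graph dual to this decomposition.
It has a vertex for each $S_c$, a vertex for each region, and an edge for each component of $N\cap N'$.
Let $y$ be the number of components of $N$ homeomorphic to $Y_3$.

\begin{assertion}\label{ass:three}
$b_1(\Gamma)+y\le d_3(X)$.
\end{assertion}

\begin{proof}
With coefficients in $\F_3$, the Mayer--Vietoris sequence gives an exact sequence
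\[
H_1(N\cap N')\longrightarrow H_1(N)\oplus H_1(N')\longrightarrow H_1(X)\longrightarrow H_1(\Gamma)\longrightarrow0.
\]
The map $H_1(\partial Y_3;\F_3)\to H_1(Y_3;\F_3)$ is zero.
So the cokernel of the first arrow surjects onto $\F_3^{\,y}$.
\end{proof}

\subsection{The collapse}
Suppose that $S_c$ is as in Assertion \ref{ass:full}(2) and its neighborhood is not $Y_3$.
Then its vertex in $\Gamma$ is joined to one region by two or three edges, so it lies on a cycle.
Delete all such vertices from $\Gamma$, one at a time.
Then continue to delete vertices $S_c$ that lie on cycles until a forest $\Gamma_0$ remains.
Each deletion lowers the first Betti number, so there are at most $b_1(\Gamma)$ deletions in all.

Let $C$ be the set of full components that survive in $\Gamma_0$ and whose neighborhood is not $Y_3$.
By Assertion \ref{ass:three},
\begin{equation}\label{eq:C}
|C|\ge r-n-b_1(\Gamma)-y\ge r-n-d_3(X).
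\end{equation}
Each $c\in C$ has a pair $(\ell_c,R_c)$ as in Assertion \ref{ass:full}(1).
The regions $R_c$ are distinct because the sets $A_c$ are disjoint.

\begin{assertion}\label{ass:order}
Every nonempty subset $C'\subset C$ has an element $c$ such that no $R_{c'}$ with $c'\in C'\setminus\{c\}$ is adjacent to $S_c$.
\end{assertion}

\begin{proof}
Otherwise there are distinct $c_1,\dots,c_m\in C'$, with $m\ge2$, such that $R_{c_{i+1}}$ is adjacent to $S_{c_i}$ for all $i$ mod $m$.
Then $R_{c_1},S_{c_1},R_{c_2},S_{c_2},\dots,R_{c_m},S_{c_m}$ is a cycle in the forest $\Gamma_0$.
\end{proof}

Remove an open disk from every $2$-cell other than the cells of the $R_c$ with $c\in C$.
The punctured cells collapse into $G$.
By Assertion \ref{ass:order}, one of the remaining cells $R_c$ has a short subinterval of $\ell_c$ as a free face.
Collapse that cell through this interval, and repeat with $C\setminus\{c\}$.
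We end with a connected graph obtained from $G$ by deleting $|C|$ open intervals.
By \eqref{eq:G} and \eqref{eq:C}, its first Betti number is
\[
b_1(G)-|C|\le n+d_2(X)+d_3(X).
\]
This proves Theorem \ref{thm:collapse}.\qed

\section{Proofs of Theorems \ref{thm:handles} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:handles}]
Apply Theorem \ref{thm:collapse} and Lemma \ref{lem:handles} to a shadow with $\shc(M)$ true vertices.
\end{proof}

For the lower bounds we use the fact that a handle decomposition of $M$ has at least $\operatorname{rank}\pi_1(M)$ $1$-handles.
Two polyhedra with one true vertex will be needed.
Attach annuli to a bouquet of two circles $a,b$ along either of the following pairs of cyclic words:
\[
\{a^2b,\ ab^{-2}\},\qquad \{a,\ abab^{-2}\}.
\]
In both cases the words pass exactly once between each pair of the four half-edges at the base point.
The link of that point is therefore $K_4$, and the polyhedron is simple.
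Capping both boundary circles of the first with disks gives a polyhedron $Q_1$ with $\pi_1(Q_1)=\Z/5$.
Capping only the circle $abab^{-2}$ of the second gives a polyhedron $Q_2$ with $\pi_1(Q_2)=\langle a,b\mid aba=b^2\rangle$, whose boundary represents $a$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Two simple polyhedra can be joined by identifying small closed disks in their regions.
The result is simple, has no new true vertex, and is homotopy equivalent to their wedge.
Join in this way a disk, $n$ copies of $Q_1$, $k$ copies of $\RP^2$, and $l$ copies of $Y_3$ capped with a disk.
A thickening $M$ of the result has $\shc(M)\le n$ and
\[
\pi_1(M)=(\Z/5)^{*n}*(\Z/2)^{*k}*(\Z/3)^{*l}.
\]
So $d_2(M)=k$ and $d_3(M)=l$, and $\pi_1(M)$ has rank $n+k+l$ by Grushko's theorem.
Theorem \ref{thm:handles} now forces $\shc(M)=n$.
\end{proof}

Let $I^*$ be the binary icosahedral group, regarded as a group of unit quaternions.

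\begin{lemma}\label{lem:base}
There is an acyclic simple polyhedron $X_0$ with nine true vertices and $\pi_1(X_0)=I^*$ whose boundary is a circle representing an element of order $6$.
\end{lemma}

\begin{proof}
The dodecahedra of the regular $120$-cell in $S^3$ are centered at the elements of $I^*$.
The quotient $P$ of its $2$-skeleton by left multiplication is the usual spine of the Poincar\'e sphere.
It is simple and acyclic, it has five true vertices, and $\pi_1(P)=I^*$.

Let $\Sigma\subset I^*$ consist of the twelve elements $\cos\frac\pi5+v\sin\frac\pi5$, where $v$ runs over the vertices of a regular icosahedron in the unit sphere of imaginary quaternions.
The cells centered at $x$ and $x'$ share a face $\{x,x'\}$ exactly when $\langle x,x'\rangle=\cos\frac\pi5$, that is, when $x^{-1}x'\in\Sigma$.
This face projects to the region of $P$ labelled by the antipodal pair $(x^{-1}x')^{\pm1}$.
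Three pairwise adjacent cells share an edge.

Fix $t\in\Sigma$, and let $u_0,u_1,u_2$ be three consecutive ones among its five neighbors in the icosahedron $\Sigma$.
The element $p_i=u_it^{-1}$ is adjacent to both $1$ and $u_i$.
So consecutive faces in the sequence
\[
\{p_0,u_0\},\quad\{1,u_0\},\quad\{1,u_1\},\quad\{1,u_2\},\quad\{p_2,u_2\}
\]
share an edge.
The element $g=u_2u_0^{-1}$ carries the first face to the last.
The first four faces project to distinct regions, since no two of $t,u_0,u_1,u_2$ are antipodal.
Hence $g$ is represented by a simple closed curve in $P$ that crosses $\Sing(P)$ four times.
The real part of $g$ is
\[
\langle u_2,u_0\rangle=\cos^2\tfrac\pi5-\tfrac1{\sqrt5}\sin^2\tfrac\pi5=\tfrac12,
\]
so $g$ has order $6$.
Attach an annulus to $P$ along this curve by one of its boundary circles.
Each crossing becomes a true vertex, and the result is $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
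Put $m=n-9$.
Attach $m-1$ copies of $Y_{111}$ successively to $X_0$, each along one boundary circle, to obtain $m$ boundary circles representing $g$.
Glue a copy of $Q_2$ to each of them.
The resulting simple polyhedron $X$ has $n$ true vertices.
Up to homotopy it is $X_0$ with $m$ loops $b_i$ and $m$ $2$-cells added, and
\[
\pi_1(X)=\langle I^*,b_1,\dots,b_m\mid gb_ig=b_i^2\ \ (1\le i\le m)\rangle .
\]
The $i$th relator has exponent sum $-1$ in $b_i$, so $X$ is acyclic.

Let $\pi_1(X)$ act on $V=\F_4^2$ through $b_i\mapsto g^2$ and $I^*\to A_5\cong SL_2(\F_4)$.
We count crossed homomorphisms $\phi$ with values in $V$.
Write $A_5=\langle x,z\mid x^2,z^3,(xz)^5\rangle$.
The elements $z$ and $xz$ fix no nonzero vector, so the last two relations impose no condition on $\phi(x)$ and $\phi(z)$.
The first says that $\phi(x)$ lies in the line $\ker(1+x)$.
Thus $I^*$ has a $3$-dimensional space of crossed homomorphisms coming from $A_5$.

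The relation $gb_ig=b_i^2$ imposes the condition
\[
(1+g^3)\,\phi(g)=(1-g+g^2)\,\phi(b_i).
\]
The image of $g$ in $SL_2(\F_4)$ has order $3$ and satisfies $g^2+g+1=0$, so both sides vanish identically.
Hence the crossed homomorphisms of $\pi_1(X)$ form a space of dimension at least $2m+3$.
They are determined by their values on a generating set, so $\operatorname{rank}\pi_1(X)\ge m+2=n-7$.
Any thickening of $X$ is as required.
\end{proof}

\begin{remark}\label{rmk:gap}
The natural candidates for equality in the acyclic case are boundary sums $M$ of $n$ Mazur manifolds of complexity one.
If such an $M$ is built from a $0$-handle, $h$ $1$-handles and $h$ $2$-handles, then the free product $\pi_1(\partial M)$ is normally generated by $h$ elements.
Chen and Lodha \cite{CL} ask whether a free product of $n$ nontrivial left-orderable groups always needs $n$ normal generators, and they prove this for $n=2$.
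\end{remark}

\section{Proof of Theorem \ref{thm:links}}

We need two known facts.

\begin{proposition}[Martelli \cite{Ma}]\label{prop:pieces}
If $\Sing(X)$ consists of circles, then $X$ can be cut along disjoint circles in its regions into disks, pairs of pants, M\"obius strips and copies of $Y_{111}$, $Y_{12}$ and $Y_3$.
\end{proposition}

\begin{lemma}[Naoe {\cite[Lemma 3.2]{N1}}]\label{lem:split}
A circle $\gamma$ in the interior of a region of an acyclic simple polyhedron separates it into an acyclic part and a homology circle.
The first homology of the latter is generated by $\gamma$.
\end{lemma}

The next lemma refines the result of \cite{N1} by keeping track of the boundary link.

\begin{lemma}\label{lem:pair}
Let $X$ be an acyclic shadow of $M$ such that $\Sing(X)$ consists of circles.
Then $(M,\partial X)\cong(D^4,L)$ for some $L\in\cL$.
Conversely, every link in $\cL$ is a sublink of a link obtained in this way.
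\end{lemma}

\begin{proof}
Cut $X$ as in Proposition \ref{prop:pieces}.
By Lemma \ref{lem:split} the dual graph is a tree.
Call a cutting circle $\gamma\subset\partial Q$ \emph{incoming} for the piece $Q$ if the side of $\gamma$ not containing $Q$ is acyclic.
Each cutting circle is incoming for exactly one of its two pieces.
Since $\chi(X)=1$, the piece $Q$ has $1-\chi(Q)$ incoming circles.

If $\chi(Q)=0$, the incoming circle generates the first homology of the homology circle containing $Q$, so it winds once around the core of $Q$.
Thus there is no M\"obius strip and no $Y_3$, and the incoming circle of a $Y_{12}$ is the one that winds once.

Order the pieces so that each comes after those it meets along its incoming circles, and glue their thickenings in this order.
We show that, at each stage, every component is a $4$-ball in which the boundary of the polyhedron is a link in $\cL$.

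A disk contributes a new $4$-ball with an unknot.

A pair of pants is attached along two circles, which lie in different components because the dual graph is a tree.
It is the union of collars of these circles and a band.
The thickened band is a $1$-handle joining the two $4$-balls, and the effect on the links is a connected sum.

A piece $Y_{111}$ or $Y_{12}$ thickens to $S^1\times D^3$.
It is attached along a neighborhood $U$ of a component of the braid that meets each sphere $\{*\}\times S^2$ once.
We may identify $S^1\times D^3$ with $U\times[0,1]$, where $U=U\times\{0\}$, so that the other two strands form a closed $2$-braid in $U\times\{1\}$.
Hence the $4$-ball is unchanged, and one component of the link is replaced by a $(2,q)$-cable.
This proves the first statement.

In the last step $q$ is even for $Y_{111}$ and odd for $Y_{12}$, and twisting the gluing map of $U$ changes $q$ by $\pm2$.
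So all cablings and all connected sums can be realized.
Deletions of components can be postponed to the end, which proves the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Suppose that $M$ is obtained by attaching $2$-handles along $L\in\cL$.
Take a shadow of $D^4$ from Lemma \ref{lem:pair} whose boundary contains $L$, and add the cores of the handles.
This is a shadow of $M$ without true vertices.

Conversely, let $X$ be a shadow of $M$ without true vertices.
An arc component of $\Sing(X)$ has a neighborhood $Y\times[0,1]$, joined to the rest of $X$ along three arcs.
Its thickening is $B\times[-1,1]$, where $B$ is a $3$-ball containing $Y\times[0,1]$.
It is attached along the products with $[-1,1]$ of three disjoint disks in $\partial B$, each having one of the arcs as a diameter.
Join the arcs outside these disks to form a circle in $\partial B$, and replace $Y\times[0,1]$ by a proper disk in $B$ bounded by this circle.
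The result is again a shadow of $M$.
So we may assume that $\Sing(X)$ consists of circles.

By Theorem \ref{thm:collapse}, removing some open disks from $X$ leaves a collapsible polyhedron $X^\circ$.
The manifold $M$ is obtained from the thickening of $X^\circ$ by attaching $2$-handles along components of $\partial X^\circ$.
Now apply Lemma \ref{lem:pair} to $X^\circ$.
\end{proof}

\section{Proof of Theorem \ref{thm:traces}}

We recover $K$ from the boundary of $M(K,n)$ together with the homology class of the meridian.
As in work on characterizing slopes, for instance \cite{La}, the main task is to locate the JSJ piece that contains the surgery solid torus.

\subsection{Knots in $\cK$ and their surgeries}
For a knot $J$, let $E(J)$ be its exterior and let $\mu_J,\lambda_J$ be its meridian and longitude.
The slope $n/e$ is that of $n\mu_J+e\lambda_J$.
For odd $q$, let $C_q(J)$ be the $(2,q)$-cable of $J$, and let $T_q$ be the $(2,q)$-torus knot.
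Knots in $\cK$ are invertible, so their cables and sums do not depend on orientations.
We use the following standard facts.

\smallskip
(F1) An orientation-preserving homeomorphism between exteriors of nontrivial knots extends over $S^3$, and so preserves all slopes \cite{GL}.

\smallskip
(F2) A nontrivial $J\in\cK$ is a cable $C_q(I)$ with $I\in\cK$, or a sum of at least two nontrivial such cables.
The JSJ piece of $E(J)$ containing $\partial E(J)$ is as follows; see \cite{Bu}.
For a sum it is a \emph{composing space}, a product of a planar surface and a circle, whose fiber is the meridian on each boundary torus.
For $C_q(I)$ with $I$ nontrivial it is a \emph{cable space}, fibered over an annulus with one cone point of order $2$, whose fiber has slope $2q$ on $\partial E(J)$ and slope $q/2$ on $\partial E(I)$.
For $T_q$ it is $E(T_q)$, fibered over a disk with cone points of orders $2$ and $|q|$, with fiber slope $2q$.

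Each JSJ torus of $E(J)$ bounds the exterior $E(I)$ of a nontrivial companion $I\in\cK$.
The first homology of its other side is freely generated by $\mu_J$ and $\lambda_I$, and there $\mu_I=w\mu_J$ and $\lambda_J=w\lambda_I$.
Here $w=2^k$, where $k$ is the number of cable spaces separating the torus from $\partial E(J)$.

\smallskip
(F3) Perform $n/e$-surgery on $C_q(I)$ inside $\Nbd(I)$, and put $\delta=|2qe-n|$ \cite[Section 7]{Go}.
If $\delta=0$, the result is the connected sum of $\RP^3$ and a solid torus with meridian of slope $q/2$.
If $\delta=1$, it is a solid torus with meridian of slope $n/(4e)$.
If $\delta\ge2$, it is fibered over a disk with cone points of orders $2$ and $\delta$, and the fiber of order $\delta$ is the core of the surgery.

\smallskip
(F4) A Seifert manifold with hyperbolic base orbifold has a unique fibration, and every homeomorphism between two such manifolds is homotopic to a fiber-preserving one.
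Any fibration over $S^2$ with three cone points is determined, up to orientation-preserving isomorphism, by its oriented total space.
The twisted interval bundle over the Klein bottle has exactly two fibrations: one over a disk with two cone points of order $2$, and one over a M\"obius strip, whose fiber is rationally null-homologous.
See \cite{Or,Sc}.
Note also that, for $|q|\ge3$, the oriented fibered neighborhood of the fiber of order $|q|$ in $E(T_q)$ determines $q$.
Indeed, mirroring negates its Seifert invariant, which is a unit mod $q$.

\smallskip
(F5) If $n\ne0$ and $S^3_{n/e}(J)\cong S^3_{n/e}(J')$ as oriented manifolds, then the normalized symmetric Alexander polynomials satisfy $\Delta_J''(1)=\Delta_{J'}''(1)$ \cite{BL}.
For a cable, $\Delta''_{C_q(I)}(1)=4\Delta_I''(1)+(q^2-1)/4$.

\subsection{Recovering the knot}

\begin{proposition}\label{prop:surgery}
Let $K,K'\in\cK$, let $d\in\{1,2\}$, and let $n$ be prime to $d$.
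Suppose that $f\colon S^3_{n/d}(K)\to S^3_{n/d}(K')$ is an orientation-preserving homeomorphism with $f_*\mu_K=\pm\mu_{K'}$ in first homology.
Then $K=K'$.
\end{proposition}

The proof occupies this subsection.
Put $N=S^3_{n/d}(K)$, and let $\mu=\mu_K$, which generates $H_1(N)=\Z/n$.
Start with $(J,e)=(K,d)$.
Whenever $J$ is a nontrivial knot $C_q(I)$ with $|2qe-n|=1$, replace $(J,e)$ by $(I,4e)$.
After some number $j$ of steps this process stops, and by (F3)
\[
N=S^3_{n/e}(J),\qquad e=4^jd,\qquad \mu_J=2^j\mu .
\]
At each step at most one odd $q$ satisfies $|2qe-n|=1$.
So $K$ is determined by $n$, $d$ and the final pair $(J,e)$.
Primes will denote the corresponding objects for $K'$, and we must show that $(J,e)=(J',e')$.

There are four cases.
\begin{itemize}
\item[(L)] $J$ is trivial, and $\pi_1(N)$ is cyclic.
\item[(S)] $J=T_q$ with $|q|\ge3$ and $\delta\ge2$. Then $N$ is fibered over $S^2$ with cone points of orders $2,|q|,\delta$.
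\item[(T)] $J$ is composite, or $J=C_q(J_1)$ with $J_1$ nontrivial and $\delta\ge2$. Then $N$ is irreducible and contains a separating incompressible torus.
\item[(R)] $J=C_q(J_1)$ is nontrivial and $\delta=0$. Then $e=d=1$, $n=2q$ and $N=\RP^3\#S^3_{q/2}(J_1)$.
\end{itemize}
In case (L) with $j>0$, the last step gives
\begin{equation}\label{eq:lens}
n=qe/2\pm1\quad\text{for some odd $q$ with $|q|\ge3$.}
\end{equation}
Applying this list with $d=2$ shows that the second summand in (R) is irreducible and is not $S^3$.
The manifolds in (S) are irreducible, have noncyclic fundamental group, and contain no separating incompressible torus.
Hence $K$ and $K'$ fall into the same case.

\begin{assertion}
Proposition \ref{prop:surgery} holds in case {\rm(L)}.
\end{assertion}

\begin{proof}
Two consecutive steps, at denominators $\varepsilon$ and $4\varepsilon$, give $2\varepsilon|q_1-4q_2|\le2$ with $q_1$ odd, so $\varepsilon=1$.
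Thus, if $e<e'$, the pair $(e,e')$ is $(1,4)$, $(1,16)$, $(4,16)$ or $(2,8)$.
By the classification of oriented lens spaces, $n$ divides $e'-e$ or $ee'-1$.
By \eqref{eq:lens} for $K'$, we have $|n|\ge5,23,23,11$ respectively.
This leaves only $|n|=63$ with $e'=16$, and $|n|=15$ with $e'=8$.
In both, \eqref{eq:lens} would force $q$ to be even.
So $e=e'$.
\end{proof}

\begin{assertion}
Proposition \ref{prop:surgery} holds in case {\rm(S)}.
\end{assertion}

\begin{proof}
By (F4), the unordered pairs $\{|q|,\delta\}$ and $\{|q'|,\delta'\}$ agree.
Suppose first that $e=e'$.
If $n\neq0$, then (F5) gives $|q|=|q'|$, hence $\delta=\delta'$, and therefore $q=q'$.
If $n=0$, then $\delta$ and $\delta'$ are even, so the fibers of odd order correspond and $q=q'$ by (F4).

Suppose now that $e<e'$.
Then $e'\ge4e$, and $n,\delta,\delta'$ are odd.
If $\{|q|,\delta\}$ were $\{3,3\}$ or $\{3,5\}$, we would have $24e-5\le|n|\le10e+5$, which is impossible.
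So the base is hyperbolic, and we may assume that $f$ preserves fibers.
The fiber $F$ of order $|q|$ in $E(J)$ has homology class $\pm2\mu_J$.

If $f(F)$ is the fiber of order $|q'|$ in $E(J')$, then $q=q'$ and $\delta=\delta'$, so $n=q(e+e')$.
In homology we get $2^{j'-j}\equiv\pm1\pmod n$.
This is impossible, since $j'>j$ and $|n|>3e'$.

Otherwise $f(F)$ is the core of the surgery on $J'$, so $\delta'=|q|$ and $\delta=|q'|$.
Since $e'$ times this core is homologous to $\pm\mu_{J'}$, the integer $W=2^{j+j'+1}d=2\sqrt{ee'}$ is congruent to $\pm1$ mod $n$.
Hence $|n|\le W+1$.
The inequalities $2|q|e\le|n|+|q'|$ and $2|q'|e'\le|n|+|q|$ give
\[
(W^2-1)|q'|\le(2e+1)|n|\le(2e+1)(W+1).
\]
This contradicts $W\ge4e$ and $|q'|\ge3$.
\end{proof}

We turn to case (T).
Write $N=Z\cup E(J_1)\cup\dots\cup E(J_r)$, where $Z$ is the union of the surgery solid torus and the outermost piece of $E(J)$.
If $J$ is a cable, then $r=1$ and $Z$ is described in (F3).
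The slope on $\partial E(J_1)$ that is rationally null-homologous in $Z$ is then $n/(4e)$.
If $J$ is composite, then $J_1,\dots,J_r$ are its prime factors.
In that case $Z$ is fibered by meridians over a sphere with $r\ge2$ holes, with one cone point of order $e$ when $e>1$.

By (F2) and (F4), $Z$ is a JSJ piece of $N$, and the remaining JSJ pieces are those of the $E(J_i)$, except possibly in the following situations.
\begin{itemize}
\item[(T1)] $J$ is a cable, $\delta=2$, and the fibration of $Z$ over the M\"obius strip extends over the adjacent piece.
\item[(T2)] $J$ is composite, $e=1$ and $r=2$, so that $Z=T^2\times[0,1]$, and the fibrations of the two adjacent pieces match.
\item[(T3)] $J$ is composite, $e=1$, and (T2) does not hold.
\end{itemize}

\begin{assertion}
Proposition \ref{prop:surgery} holds if $K$ or $K'$ is in one of the situations {\rm(T1)--(T3)}.
\end{assertion}

\begin{proof}
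We show that each situation can be recognized from $N$, and that $K=K'$ if both knots are in it.

Situation (T1) occurs exactly when some JSJ piece, possibly all of $N$, has a nonorientable hyperbolic base.
Here $n$ is even, so $e=1$.
The fibers match only if $J_1=C_s(I)$ with $2s=n/4$.
The complement of the piece is $E(I)$, or is empty if $I$ is trivial.
So $J_1=J_1'$.
Now $q,q'\in\{4s-1,4s+1\}$ with $s$ odd, and (F5) gives $q=q'$.

Situation (T2) occurs exactly when some JSJ piece has a hyperbolic base with two cone points of order $2$.
Write $J_i=C_{q_i}(I_i)$ for $i=1,2$.
Each nontrivial $I_i$ appears as a component $E(I_i)$ of the complement of this piece, on which the fiber has slope $q_i/2$.
Each trivial $I_i$ contributes an exceptional fiber of odd order, which determines $q_i$ by (F4).
So $N$ determines $K=J_1\#J_2$.

Outside (T1) and (T2), every JSJ torus of $N$ comes from a JSJ torus of $E(J)$.
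It splits $N$ into a companion exterior $E(I)$ and a manifold $V\supset Z$.
By (F2),
\[
H_1(V)=\langle\mu_J,\lambda_I\mid n\mu_J+ew\lambda_I\rangle .
\]
Suppose that $V$ is also the exterior of a knot in $S^3$, with meridian $\mu_V$ and longitude $\lambda_V$.
Then $H_1(V)\cong\Z$, and so
\begin{equation}\label{eq:side}
\gcd(n,ew)=1,\qquad \lambda_V=\pm(n\mu_I+ew^2\lambda_I),\qquad \mu_I=\pm ew^2\mu_V\ \text{ in }H_1(V).
\end{equation}
If moreover $\mu_V$ and $\mu_I$ are the same slope, then $e=w=1$.
So $J$ is composite, $I$ is one of its prime factors, and we are in (T3).
Conversely, in (T3) each $\partial E(J_i)$ is a JSJ torus, and its other side is the exterior of the sum of the remaining factors, with the same meridian.
Thus (T3) is characterized by the existence of such a torus, and $K$ is the sum of the knots determined by its two sides.
\end{proof}

\begin{assertion}
Proposition \ref{prop:surgery} holds in the rest of case {\rm(T)}.
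\end{assertion}

\begin{proof}
Use $f$ to identify the two manifolds and their JSJ decompositions.
Suppose first that $Z=Z'$.
By (F1) the knots $J_i$ and $J_i'$ agree up to order.
If $r\ge2$, then $e$ is the order of the exceptional fiber of $Z$.
If $r=1$, then $q$ is read from the fiber slope $q/2$ of the fibration over a disk, and $e$ is read from the slope $n/(4e)$ unless $n=0$, in which case $e=1$.
So $(J,e)=(J',e')$.

Suppose that $Z\neq Z'$.
Then $Z$ is the outermost piece of the exterior of a companion of $J'$.
If $r\ge2$, it has an exceptional fiber and more than one boundary torus, so it is a cable space.
Its inner torus bounds some $E(J_i)$, on which the fiber is the meridian.
This contradicts (F1) and (F2).
So $J$ is a cable, and by symmetry so is $J'$.
We may assume $e\le e'$.

Now $Z=E(T_s)$ with $|s|\ge3$, and the torus $\partial Z$ bounds a knot exterior on each side.
Let $a,b$ be the meridian and longitude of $E(J_1)$, and let $a',b'$ be those of $Z$.
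Let $c=|a\cdot a'|$ be the distance between the meridians.
We apply \eqref{eq:side} to both descriptions of $N$, with $w=2$ in the first and some $w'\ge2$ in the second.
This shows that $n$ is odd and that
\[
b'=\pm(na+4e\,b),\qquad b=\pm(na'+e'w'^2\,b').
\]
Put $W=2^{j+j'+1}dw'$, so that $W^2=4ee'w'^2$ and $W\ge4e$.
Intersecting the second equation with $a$ gives $|n|\,c=W^2\pm1$.

In $H_1(N)$ we have $a=2^{j+1}\mu$ and $a'=\pm2^{j'}w'\mu$, and $a=\pm4e\,a'$ by \eqref{eq:side}.
Hence $W\equiv\pm1\pmod n$, so $|n|\le W+1$.
It follows that
\[
c\ge W-1\ge4e-1.
\]
On the other hand, the fiber of $Z$ is $qa+2b=\pm(2sa'+b')$.
Intersecting with $a$ gives $|s|\,c=2e\pm1$, so $c\le(2e+1)/3$.
This is a contradiction.
\end{proof}

Case (R) does not occur for $d=2$, so the proposition is now proved for $d=2$.
In case (R) we have $q=q'=n/2$.
The essential sphere in a connected sum of two irreducible manifolds is unique up to isotopy.
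So $f$ induces an orientation-preserving homeomorphism $S^3_{q/2}(J_1)\to S^3_{q/2}(J_1')$ between the summands with homology of odd order.
It takes $\mu_{J_1}=2\mu$ to $\pm\mu_{J_1'}$.
The case $d=2$ gives $J_1=J_1'$, and Proposition \ref{prop:surgery} follows.\qed

\begin{proof}[Proof of Theorem \ref{thm:traces}(1)]
The first sentence is a special case of Theorem \ref{thm:links}.
An orientation-preserving homeomorphism $M(K,n)\to M(K',n')$ preserves the intersection form, so $n=n'$.
Up to sign it also preserves the generator of $H_2(M,\partial M)$, whose boundary is the class of the meridian.
Apply Proposition \ref{prop:surgery} with $d=1$.
\end{proof}

\begin{remark}
The boundary alone does not determine $K$.
The $15$-surgeries on $T_9$ and $C_7(T_3)$ have Seifert invariants $(-\frac12,\frac59,-\frac13)$ and $(-\frac12,-\frac49,\frac23)$, so they are the same oriented manifold.
\end{remark}

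\subsection{An exotic pair}
We follow the method of Akbulut and Yasui \cite{AY}: attach a $2$-handle before and after twisting a boundary, and compare genera of surfaces.
The following results are used.

Let $M_1,M_2$ be simply connected smooth $4$-manifolds bounded by rational homology spheres.
An orientation-preserving homeomorphism $\partial M_1\to\partial M_2$ extends to a homeomorphism $M_1\to M_2$ if its action on first homology is induced by an isometry of the intersection forms \cite{Bo}.

Attaching $2$-handles to $D^4$ along a Legendrian link with framings $\mathrm{tb}-1$ gives a Stein surface, whose first Chern class evaluates on the handles as the rotation numbers.
In a Stein surface, a closed surface of genus $g>0$ representing a nonzero class $\alpha$ satisfies $\alpha\cdot\alpha+|\langle c_1,\alpha\rangle|\le2g-2$, whatever the sign of $\alpha\cdot\alpha$.
See \cite[Chapter 11]{GS} and \cite{OS}.

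\begin{proof}[Proof of Theorem \ref{thm:traces}(2)]
Let $A$ be the unknot, with meridian $\mu$ and longitude $\lambda$, and let $T=C_{-7}(A)\subset\Nbd(A)$.
Let $B_1$ and $B_2$ be the curves $\mu$ and $\lambda-4\mu$ on $\partial\Nbd(A)$.
Their surface framings are $0$ and $-4$.
Let $K=T_{2m+1}$ with $m$ large.
Define $M_i$ by attaching $2$-handles to $D^4$ along $T$ with framing $-15$ and along $B_i\#K$ with the framing of $B_i$.
The links $A\cup B_i$ are $(2,q)$-torus links, so $\shc(M_i)=0$ by Theorem \ref{thm:links}.
In bases $x_i,y_i$ given by the suitably oriented handles, the intersection forms are
\[
\begin{pmatrix}-15&2\\2&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-15&8\\8&-4\end{pmatrix}.
\]
Both have determinant $-4$, and the classes $x_1+4y_1$ and $x_2+2y_2$ have square $1$.
So both forms are isomorphic to $\langle1\rangle\oplus\langle-4\rangle$.

By (F3), $\partial\Nbd(A)$ is a Heegaard torus of $S^3_{-15}(T)$, and the two solid tori have meridians $\lambda$ and $4\lambda-15\mu$.
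The map $\mu\mapsto\lambda-4\mu$, $\lambda\mapsto4\lambda-15\mu$ has determinant $-1$ and exchanges these meridians.
It therefore extends to an orientation-preserving diffeomorphism of $S^3_{-15}(T)$ taking the framed knot $B_1$ to $B_2$, and hence $B_1\#K$ to $B_2\#K$.
Thus $\partial M_1\cong\partial M_2$.
The only automorphisms of $H_1(\partial M_i)=\Z/4$ are $\pm1$, so this diffeomorphism is compatible with an isometry of the forms.
Hence $M_1$ and $M_2$ are homeomorphic.

Put $T\cup B_1$ in Legendrian position so that the $(2,-7)$-torus knot $T$ has $\mathrm{tb}=-14$.
Summing with a Legendrian representative of $K$ having $\mathrm{tb}=2m-1$ raises $\mathrm{tb}(B_1)$ by $2m$.
For large $m$ we get $\mathrm{tb}(B_1\#K)=1+s$ with $s\ge20$.
Stabilize this component $s$ times, either always positively or always negatively.
This gives two Stein structures on $M_1$ whose Chern classes agree on $x_1$ and differ by $2s$ on $y_1$.

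Suppose that $\varphi\colon M_2\to M_1$ is a diffeomorphism.
It preserves orientation, since $\langle1\rangle\oplus\langle-4\rangle$ does not represent $-1$.
The class $\alpha=\varphi_*x_2=ux_1+vy_1$ has square $-15$ and is represented by a surface of genus $3$.
So $|\langle c_1,\alpha\rangle|\le19$ for both Stein structures, and $2s|v|\le38$.
Hence $v=0$ and $\varphi_*x_2=\pm x_1$.
Then $\varphi_*y_2\in\pm y_1+\Z x_1$, and comparing intersection numbers gives $8\equiv\pm2\pmod{15}$, which is false.
\end{proof}

\section{Applications}

The shadow complexity of a closed $4$-manifold $W$ is the least $\shc(M)$ such that $W$ is obtained from $M$ by attaching $3$- and $4$-handles \cite{Co}.
These handles do not change the fundamental group, so Theorem \ref{thm:handles} gives the following.

\begin{corollary}\label{cor:closed}
Every closed $4$-manifold $W$ has a handle decomposition with at most $\shc(W)+d_2(W)+d_3(W)$ $1$-handles.
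In particular,
\[
\shc(W)\ge\operatorname{rank}\pi_1(W)-d_2(W)-d_3(W).
\]
\end{corollary}

The next corollary answers, for the ordinary shadow complexity, a question recorded in \cite{N4}.

\begin{corollary}
Every integer $n\ge0$ is the shadow complexity of a closed $4$-manifold.
\end{corollary}

\begin{proof}
Let $W$ be the double of the manifold $M$ constructed for Theorem \ref{thm:sharp}(1) with $k=l=0$.
Then $\pi_1(W)=(\Z/5)^{*n}$, so $\shc(W)\ge n$ by Corollary \ref{cor:closed}.
Decompose $M$ as in Lemma \ref{lem:handles}.
The double is obtained by adding a $2$-handle along a meridian of each attaching circle, followed by $3$- and $4$-handles \cite[Section 4.6]{GS}.
Adding a meridian to a circle amounts to a connected sum with the Hopf link.
As in the proof of Lemma \ref{lem:pair}, this requires no new true vertex, and neither does adding the cores of the $2$-handles.
So $\shc(W)\le n$.
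\end{proof}

\end{document}
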